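\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\tX}{\widetilde{\mathcal X}}
\newcommand{\bD}{\mathbf D}
\newcommand{\bg}{\mathbf g}
\newcommand{\bP}{\mathrm P}
\newcommand{\bE}{\mathrm E}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title[Pair empirical measures in the Mukherjee--Varadhan topology]{A short proof of the strong Large Deviation principle for pair empirical measures in the Mukherjee--Varadhan topology}
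\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erhard and Poisat showed that the pair empirical measure of a random walk, taken modulo translations, satisfies a strong Large Deviation principle in a compactification of Mukherjee--Varadhan type. We give a short and self-contained proof of their theorem, including the construction of the compact metric space. The lower bound comes from gluing a fixed number of independent stationary paths, and the upper bound from martingales centred at points of the path itself. The argument needs neither a density nor a tail assumption on the steps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a random walk $X=(X_n)_{n\ge0}$ in $\R^d$ and its pair empirical measure
\begin{equation}
L_n=\frac1n\sum_{j=0}^{n-1}\delta_{(X_j,X_{j+1})}.
\end{equation}
The theory of Donsker and Varadhan~\cite{DV75,DV76} describes the Large Deviations of such measures in the weak topology. Since the walk can spread out or move away at no exponential cost, the upper bound is available only for compact sets. For Brownian occupation measures, Mukherjee and Varadhan~\cite{MV} overcame this by identifying measures that differ by a translation and compactifying the quotient. A point of their space is a collection of clusters lying infinitely far from each other. There the Large Deviation principle (LDP) is \emph{strong}: the upper bound holds for all closed sets.

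Erhard and Poisat~\cite{EP} built the corresponding space for pair measures and obtained a strong LDP for $L_n$, which they applied in~\cite{EPtube} to the Swiss cheese problem of~\cite{BBH}. Erhard, Franco and Santana~\cite{EFS} treated symmetric continuous-time walks on $\Z^d$, and Park~\cite{Park} recently developed a variant of the topology for several Brownian motions. The proofs for random walks in~\cite{EP,EFS} follow the scheme of~\cite{MV}. It consists of a Fourier argument for the metric, a recursive splitting into widely separated and disintegrating sequences, a separate proof of lower semi-continuity, an appeal to the Donsker--Varadhan lower bound, and a coarse graining based on a tail estimate for the walk.

The purpose of this paper is to prove the theorem of~\cite{EP} by a shorter route, with the following changes.
\begin{itemize}
\item The metric property follows from the Stone--Weierstrass theorem, and compactness from a single diagonal extraction.
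\item In the lower bound we glue a fixed number of independent stationary paths and then let the walk run freely. Chebyshev's inequality suffices, and no ergodic theorem is used.
\item In the upper bound we locate each cluster by the \emph{time} at which the walk first reaches it. This leaves polynomially many cases whatever the tails of the steps, so the tail estimate disappears.
\item Both bounds are proved in local form, which yields lower semi-continuity in two lines.
\end{itemize}
Beyond basic measure theory and the Stone--Weierstrass theorem, the only result we quote is the variational formula~\eqref{eq:var} for relative entropy.

Several ingredients are borrowed. Proposition~\ref{pr:profiles} is a profile decomposition in the sense of concentration-compactness~\cite{Lions,Maris}, and its proof adapts the ranking of sites by mass used on the lattice by Bates and Chatterjee~\cite{BC}. Polynomials are a standard tool for identifying laws of random measures, see for instance~\cite{DGP}. Exponential martingales and the change of measure go back to~\cite{DV75,DV76}, and test functions placed at several distant centres to~\cite{MV}. Gluing paths is the basis of the subadditive method, see~\cite[Chapter~6]{DZ} and~\cite{Daures}. For the passage from local bounds to an LDP, see~\cite[Section~4.1.2]{DZ}.

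Section~\ref{sec:top} constructs the compact space, and Section~\ref{sec:LDP} states the theorem. The lower and upper bounds occupy Sections~\ref{sec:lb} and~\ref{sec:ub}. Section~\ref{sec:end} concludes.

\section{Topology on pair measures modulo diagonal shifts}\label{sec:top}

We write $|\cdot|$ for the maximum norm and $E=\R^d\times\R^d$. Let $\cM$ be the set of sub-probability measures on $E$. It is compact and metrizable for the vague topology, which is defined by the test functions in $C_c(E)$. For $\mu\in\cM$, let $\|\mu\|$ be its mass, let $\mu_{(1)}$ and $\mu_{(2)}$ be its marginals, and put $\mu(g)=\int g\,\dd\mu$. The measure $\mu$ \emph{seen from} $a\in\R^d$ is defined by
\[
\mu^a(g)=\int g(x-a,y-a)\,\mu(\dd x,\dd y),
\]
and the orbit of $\mu$ is $\tilde\mu=\{\mu^a\colon a\in\R^d\}$.

\subsection{The space and its test functions}
The definitions are those of~\cite{EP}, where all these objects carry a superscript $(2)$. Let $\tX$ be the set of empty, finite or countable collections $\xi=\{\tilde\alpha_i\}_{i\in I}$ of orbits of non-zero measures with $\sum_i\|\alpha_i\|\le1$. The order is irrelevant and repetitions are counted. We regard $\tilde\mu$ as a collection with one member, or with none if $\mu=0$.

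For $k\ge2$, let $\cF_k$ be the set of continuous functions $f(x_1,y_1,\dots,x_k,y_k)$ on $E^k$ that are invariant under a common translation of the $2k$ points and tend to zero as the diameter of these points tends to infinity. We say that $f$ has \emph{range} $r\in\N$ if it vanishes when this diameter exceeds $r$. Put
\[
\Lambda(f,\mu)=\int f\,\dd\mu^{\otimes k},\qquad \Lambda(f,\xi)=\sum_{i\in I}\Lambda(f,\alpha_i).
\]
The space $\cF_k$ is a copy of $C_0(\R^{(2k-1)d})$. Hence it is separable, and functions of finite range are dense in it. Fix a sequence $(f_j)$ in $\bigcup_{k\ge2}\cF_k$ that contains a dense subset of each $\cF_k$, and set
\begin{equation}
\bD(\xi,\xi')=\sum_{j\ge1}\frac{|\Lambda(f_j,\xi)-\Lambda(f_j,\xi')|}{2^j(1+\|f_j\|_\infty)}.
\end{equation}
This is a pseudo-metric. Since $|\Lambda(f,\xi)|\le\|f\|_\infty$, its topology is generated by the maps $\Lambda(f,\cdot)$ with $f$ of finite range.

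\subsection{Diffuse and distant measures}
We measure concentration by the shift-invariant quantity
\[
q(\mu)=\sup_{a\in\R^d}\mu(C_a),\qquad C_a=(a+[0,1)^d)\times\R^d,
\]
and call the sets $C_a$ \emph{columns}.

\begin{lemma}\label{lem:diffuse}
For $f\in\cF_k$ of finite range there is a constant $c_f$ such that, whenever $\mu$, $\beta$ and $\mu+\beta$ are in $\cM$,
\[
|\Lambda(f,\mu+\beta)-\Lambda(f,\mu)|\le c_f\,q(\beta).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:diffuse}]
The difference is the sum over $1\le l\le k$ of the integrals of $f$ against $\mu^{\otimes(l-1)}\otimes\beta\otimes(\mu+\beta)^{\otimes(k-l)}$. Let $f$ have range $r$. As $k\ge2$, fixing the other variables confines the $l$-th one to $(2r+1)^d$ columns. So $c_f=k(2r+1)^d\|f\|_\infty$ works.
\end{proof}

\begin{lemma}\label{lem:distant}
Let $U$ be an open set containing $\xi=\{\tilde\alpha_i\}_{i\in I}$. There is a finite set $I'\subseteq I$ such that the orbit of $\sum_{i\in I'}\alpha_i^{a_i}$ lies in $U$ as soon as the points $a_i$ are far enough from one another.
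\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:distant}]
Removing the members outside $I'$ changes $\Lambda(f,\xi)$ by at most $\|f\|_\infty\sum_{i\notin I'}\|\alpha_i\|$. Thus $\{\tilde\alpha_i\}_{i\in I'}\in U$ for some finite $I'$. Now expand $\Lambda(f,\sum_{i\in I'}\alpha_i^{a_i})$. The terms with a single index add up to $\sum_{i\in I'}\Lambda(f,\alpha_i)$. The others tend to zero as the $a_i$ move apart, by dominated convergence.
\end{proof}

\subsection{Compactification}

\begin{proposition}\label{pr:metric}
If $\bD(\xi,\xi')=0$, then $\xi=\xi'$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{pr:metric}]
Associate with $\xi=\{\tilde\alpha_i\}_{i\in I}$ the measure $\Pi_\xi=\sum_i\int_{\R^d}\delta_{\alpha_i^a}\,\dd a$ on the compact space $\cM$. For $k\ge2$ and $g_1,\dots,g_k\in C_c(E)$, the function
\[
f(x_1,y_1,\dots,x_k,y_k)=\int_{\R^d}\prod_{l=1}^kg_l(x_l-a,y_l-a)\,\dd a
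\]
belongs to $\cF_k$, and Fubini's theorem gives
\[
\int\mu(g_1)\cdots\mu(g_k)\,\Pi_\xi(\dd\mu)=\Lambda(f,\xi).
\]
Fix $g\in C_c(E)$. By this identity, $\mu(g)^2\,\Pi_\xi(\dd\mu)$ and $\mu(g)^2\,\Pi_{\xi'}(\dd\mu)$ are finite measures that agree on all polynomials in the variables $\mu(g')$, $g'\in C_c(E)$, constants included. By the Stone--Weierstrass theorem they are equal.

Given $\alpha\ne0$, choose $g$ with $\alpha(g)\ne0$. The orbit $\tilde\alpha$ is $\sigma$-compact, hence Borel. Its mass under the first measure is the multiplicity of $\tilde\alpha$ in $\xi$ times the number $\int\alpha^a(g)^2\,\dd a\in(0,\infty)$, and likewise for $\xi'$. So the multiplicities coincide.
\end{proof}

\begin{proposition}\label{pr:profiles}
Every sequence $(\mu_n)$ in $\cM$ has a subsequence along which $\tilde\mu_n$ converges to some $\{\tilde\alpha_i\}_{i\in I}\in\tX$ and, for suitable points $a_{n,i}\in\Z^d$,
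\begin{equation}\label{eq:profiles}
\mu_n^{a_{n,i}}\to\alpha_i\ \text{ vaguely},\qquad |a_{n,i}-a_{n,i'}|\to\infty\quad(i\ne i').
\end{equation}
Moreover, $(\tX,\bD)$ is a compact metric space.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{pr:profiles}]
For each $n$, choose distinct points $a_{n,1},a_{n,2},\ldots\in\Z^d$ in turn, each maximizing $\mu_n(C_a)$ among the lattice points not yet chosen. Any lattice column other than the first $j$ then has mass at most $1/j$. By diagonal extraction, we may assume that each $\mu_n^{a_{n,i}}$ has a vague limit $\alpha_i$, and that each sequence $|a_{n,i}-a_{n,i'}|$ is either bounded or tends to infinity. Boundedness is an equivalence relation on the indices. Let $I$ consist of the least element of each class. Then~\eqref{eq:profiles} holds on $I$.

Fix $f\in\cF_k$ of range $r$, fix $j\ge1$, and let $I_j=I\cap[1,j]$. Take a continuous $\chi_R\colon\R^d\to[0,1]$ equal to $1$ for $|x|\le R$ and to $0$ for $|x|\ge R+1$. Put
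\[
\mu_{n,i}(\dd x,\dd y)=\chi_R(x-a_{n,i})\,\mu_n(\dd x,\dd y),\qquad \beta_n=\mu_n-\sum_{i\in I_j}\mu_{n,i}.
\]
For large $n$ the supports of these cut-offs are more than $r$ apart. Hence $\beta_n\ge0$, and $\Lambda(f,\sum_i\mu_{n,i})$ has no mixed terms. Since $\liminf_n\|\mu_{n,i}\|\ge\int\chi_R(x)\,\dd\alpha_i$, letting $R$ and $j$ grow also shows that $\sum_{i\in I}\|\alpha_i\|\le1$.

Every index up to $j$ is equivalent to an index in $I_j$. So, if $R$ is large enough, $\beta_n$ vanishes on the first $j$ columns for large $n$, and $q(\beta_n)\le2^d/j$. The function $f\prod_{l\le k}\chi_R(x_l)$ lies in $C_c(E^k)$, so vague convergence gives $\Lambda(f,\mu_{n,i})\to\Lambda(f,\chi_R(x)\alpha_i)$. By Lemma~\ref{lem:diffuse},
\[
\limsup_{n\to\infty}\Big|\Lambda(f,\mu_n)-\sum_{i\in I_j}\Lambda(f,\chi_R(x)\alpha_i)\Big|\le\frac{2^dc_f}{j}.
\]
Let $R\to\infty$, then $j\to\infty$, and discard the indices with $\alpha_i=0$. This proves the first claim.

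Finally, $\bD$ is a metric by Proposition~\ref{pr:metric}. The elements $\tilde\mu$, $\mu\in\cM$, are dense by Lemma~\ref{lem:distant}, and every sequence of them has a convergent subsequence. Hence $\tX$ is compact.
\end{proof}

\section{Large Deviation principle}\label{sec:LDP}

From now on $X_0=0$, and the steps of $X$ are independent with common law $\nu$. The transition kernel is $\pi(x,A)=\nu(A-x)$, $x\in\R^d$. We make one assumption.

\medskip
\noindent{\bf (Irreducibility)} There is a closed subgroup $G\ne\{0\}$ of $\R^d$ such that $\nu(G)=1$ and, for every non-empty relatively open $O\subseteq G$, we have $\bP(X_t\in O)>0$ for some $t\ge1$.
\medskip

For finite measures $\alpha,\gamma$ of equal mass on a Euclidean space, let $h(\alpha|\gamma)=\int\log\frac{\dd\alpha}{\dd\gamma}\,\dd\alpha$ if $\alpha\ll\gamma$, and $h(\alpha|\gamma)=\infty$ otherwise. Then
\begin{equation}\label{eq:var}
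h(\alpha|\gamma)=\sup_g\Big\{\int g\,\dd\alpha-\int(e^g-1)\,\dd\gamma\Big\},
\end{equation}
where $g$ runs either over bounded continuous or over bounded measurable functions. Indeed, after normalizing the masses and optimizing over constants added to $g$, this is the Donsker--Varadhan formula $h(\alpha|\gamma)=\sup_g\{\alpha(g)-\log\gamma(e^g)\}$, see~\cite[Lemma~1.4.3]{DE}. In particular $h$ is non-negative, and subadditive in the pair $(\alpha,\gamma)$.

Write $(\rho\otimes\pi)(\dd x,\dd y)=\rho(\dd x)\pi(x,\dd y)$. For $\alpha\in\cM$, set
\begin{equation}\label{eq:J}
J(\alpha)=\begin{cases}
h(\alpha|\alpha_{(1)}\otimes\pi)&\text{if $\alpha_{(1)}=\alpha_{(2)}$ and some $\alpha^a$ is carried by $G\times G$,}\\
\infty&\text{otherwise.}
\end{cases}
\end{equation}
This depends only on the orbit of $\alpha$.

\begin{theorem}\label{thm:main}
The sequence $(\tilde L_n)$ satisfies a strong LDP on the compact metric space $(\tX,\bD)$, with speed $n$ and rate function
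\[
\tilde J(\xi)=\sum_{i\in I}J(\alpha_i),\qquad\xi=\{\tilde\alpha_i\}_{i\in I}.
\]
That is, $\tilde J$ is lower semi-continuous and, for $U$ open and $F$ closed,
\[
\liminf_{n\to\infty}\frac1n\log\bP(\tilde L_n\in U)\ge-\inf_U\tilde J,\qquad
\limsup_{n\to\infty}\frac1n\log\bP(\tilde L_n\in F)\le-\inf_F\tilde J.
\]
\end{theorem}

\begin{remark}
This contains~\cite[Theorem~3.1]{EP}. There the shift-invariant kernel has the form $p(y-x)\lambda(\dd y)$, and every set of positive $\lambda$-measure is reached with positive probability. Our assumption follows, with $G$ the state space of the walk. Indeed, a non-empty open $O\subseteq G$ has $\pi(x,O)>0$ for some $x\in G$, so $\lambda(O)>0$, so $O$ is reached. It is also assumed in~\cite{EP} that $\bP(\max_{j\le n}|X_j|\ge\rho_n)$ is superexponentially small for some $\rho_n=e^{o(n)}$. We do not need this condition, which fails for Cauchy steps, for example.
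\end{remark}

\begin{remark}
If $G=\R^d$, the condition involving $G$ in~\eqref{eq:J} is void and $\tilde J$ is literally the rate function of~\cite{EP}. For lattice walks the condition is implicit there. Their kernel charges only $G=\Z^d$, so finite entropy and equal marginals force $\alpha$ to live on $G\times G$, and~\eqref{eq:J} is their formula at such a representative. Once $\pi$ is extended to $\R^d$ by translation, the condition has to be stated. For simple random walk on $\Z$, the uniform law on $\{(0,1),(1,0),(\frac12,\frac32),(\frac32,\frac12)\}$ has equal marginals and entropy $\log2$, yet its orbit has a neighbourhood that $\tilde L_n$ never enters.
\end{remark}

We prove a local lower bound (Proposition~\ref{pr:lb}) and a local upper bound (Proposition~\ref{pr:ub}), and deduce Theorem~\ref{thm:main} from them in Section~\ref{sec:end}.

\section{Lower bound}\label{sec:lb}

\begin{proposition}\label{pr:lb}
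For every open $U\subseteq\tX$ and every $\xi\in U$,
\[
\liminf_{n\to\infty}\frac1n\log\bP(\tilde L_n\in U)\ge-\tilde J(\xi).
\]
\end{proposition}

The mass missing from $\xi$ will be supplied by an unconditioned stretch of the walk. The next lemma, proved by Esseen's Fourier bound~\cite{Esseen}, shows that such a stretch is diffuse.

\begin{lemma}\label{lem:spread}
$q(L_n)\to0$ in probability.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
By irreducibility $\nu$ is not a point mass. So some coordinate of $X_1$ has a characteristic function $\varphi$ with $|\varphi|<1$ outside a countable set. The function $y\mapsto\int_{-1}^1(1-|t|)e^{ity}\,\dd t=(2\sin(y/2)/y)^2$ is non-negative, and at least $1/2$ on $[-1,1]$. Hence $\bP(|X_n|\le1)\le2\int_{-1}^1|\varphi(t)|^n\,\dd t\to0$, and
\[
\bE[q(L_n)^2]\le\frac1{n^2}\sum_{0\le i,j<n}\bP(|X_i-X_j|\le1)\to0.\qedhere
\]
\end{proof}

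\begin{proof}[Proof of Proposition~\ref{pr:lb}]
{\bf Step 1. Reduction to one orbit.} We may assume that $\tilde J(\xi)<\infty$, and choose representatives $\alpha_i$ carried by $G\times G$. As $G$ is unbounded, Lemma~\ref{lem:distant} gives a finite sum $\alpha=\sum_i\alpha_i^{a_i}$ with $a_i\in G$ and $\tilde\alpha\in U$. This measure is carried by $G\times G$ and has equal marginals. By subadditivity, $J(\alpha)\le\tilde J(\xi)$.

The maps $\mu\mapsto\Lambda(f,\mu)$ are weakly continuous, and bounded Lipschitz functions generate the weak topology. So Lemma~\ref{lem:diffuse} provides $\eta>0$ and $1$-Lipschitz functions $g_1,\dots,g_s\colon E\to[-1,1]$ such that, for $\mu,\beta,\mu+\beta\in\cM$,
\begin{equation}\label{eq:nbhd}
\max_{l\le s}|\mu(g_l)-\alpha(g_l)|<3\eta\ \text{ and }\ q(\beta)<2\eta
\quad\Longrightarrow\quad\tilde{\mu+\beta}\in U.
\end{equation}
If $\alpha=0$, Lemma~\ref{lem:spread} now gives $\bP(\tilde L_n\in U)\to1$. We therefore assume that $p:=\|\alpha\|>0$, and put $\rho=\alpha_{(1)}/p$.

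\smallskip
{\bf Step 2. Independent stationary paths.} Fix $\eps\in(0,1/2)$. Choose an integer $m\ge s/(\eps\eta^2)$, and then $K$ with $2m\,\rho(|x|>K)\le\eps$. For $\ell\ge1$, consider two laws for $m$ independent paths $Z^r=(Z^r_0,\dots,Z^r_\ell)$, $1\le r\le m$, each with initial law $\rho$. Under $\mathbb P$ they move with the kernel $\pi$. Under $\mathbb Q$ they move with the kernel $w(x,y)\pi(x,\dd y)$, where $w=\dd\alpha/\dd(\alpha_{(1)}\otimes\pi)$.

Since $\alpha_{(1)}=\alpha_{(2)}$, the paths are stationary under $\mathbb Q$, and every pair $(Z^r_j,Z^r_{j+1})$ has law $\alpha/p$. As $\dd\mathbb Q/\dd\mathbb P=\prod_{r,j}w(Z^r_j,Z^r_{j+1})$, we get $h(\mathbb Q|\mathbb P)=m\ell J(\alpha)/p$. Define
\[
M=\frac p{m\ell}\sum_{r=1}^m\sum_{j=0}^{\ell-1}\delta_{(Z^r_j,Z^r_{j+1})},
\]
and let $A$ be the event that $\max_{l}|M(g_l)-\alpha(g_l)|<\eta$ and $|Z_0^r|,|Z^r_\ell|\le K$ for all $r$. Under $\mathbb Q$, the variable $M(g_l)$ is an average of $m$ independent variables in $[-1,1]$ with mean $\alpha(g_l)$. Chebyshev's inequality and stationarity give $\mathbb Q(A)\ge1-2\eps$, \emph{whatever the value of $\ell$}. In particular $\mathbb P(A)>0$. Taking $g=-\mathbf 1_A\log\mathbb P(A)$ in~\eqref{eq:var} yields $-\mathbb Q(A)\log\mathbb P(A)\le h(\mathbb Q|\mathbb P)+1$, whence
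\begin{equation}\label{eq:PA}
\log\mathbb P(A)\ge-\frac{m\ell J(\alpha)/p+1}{1-2\eps}.
\end{equation}

\smallskip
{\bf Step 3. Gluing.} Cover the compact set $\{x\in G\colon|x|\le2K\}$ by finitely many open balls of radius $\eta/(2m)$ centred in $G$, and apply irreducibility to each. This gives $N\in\N$ and $\kappa>0$ such that, for $\tau$ uniform on $\{1,\dots,N\}$ and independent of $X$,
\begin{equation}\label{eq:connect}
\bP(|X_\tau-x|<\eta/m)\ge\kappa\qquad\text{for all $x\in G$ with }|x|\le2K.
\end{equation}
Let $n$ be large and $\ell=\lfloor pn/m\rfloor-N$. Take, independently, paths $(Z^r)_{r\le m}$ with law $\mathbb P$, copies $V^1,\dots,V^m$ of $(X_0,\dots,X_\tau)$, and a copy $Y$ of the whole walk. Starting from the origin, concatenate the increments of
\[
V^1,\ Z^1,\ V^2,\ Z^2,\ \dots,\ V^m,\ Z^m,\ Y.
\]
Given the lengths of the $V^r$, all these increments are independent with law $\nu$. We may thus take the resulting path to be $X$. It starts to follow $Y$ by time $m(\ell+N)\le n$.

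Let $B$ be the event that, for each $r$, the endpoint of $V^r$ is at distance less than $\eta/m$ from $Z^r_0-Z^{r-1}_\ell$, where $Z^0_\ell=0$. By~\eqref{eq:connect}, $\bP(A\cap B)\ge\kappa^m\mathbb P(A)$. Let $B'$ be the event that the pair empirical measure of the first $n$ steps of $Y$ has $q<\eta$. It is independent of $A\cap B$, and $\bP(B')\ge1/2$ for large $n$ by Lemma~\ref{lem:spread}.

Write $L_n=\mu+\beta$, where $\mu$ collects the steps taken from the paths $Z^r$. On $B$ the gluing errors add up to less than $\eta$, so $X$ follows each $Z^r$ translated by less than $\eta$. On $A\cap B\cap B'$ we therefore have
\[
|\mu(g_l)-\alpha(g_l)|\le2\eta+\Big(p-\frac{m\ell}n\Big)\le2\eta+\frac{m(N+1)}n,
\qquad q(\beta)\le\eta+\frac{mN}n.
\]
For large $n$, \eqref{eq:nbhd} applies and gives $\bP(\tilde L_n\in U)\ge\frac12\kappa^m\mathbb P(A)$. Here $\kappa$ and $m$ do not depend on $n$, and $m\ell\le pn$. So~\eqref{eq:PA} yields
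\[
\liminf_{n\to\infty}\frac1n\log\bP(\tilde L_n\in U)\ge-\frac{J(\alpha)}{1-2\eps}\ge-\frac{\tilde J(\xi)}{1-2\eps}.
\]
Let $\eps\to0$.
\end{proof}

\section{Upper bound}\label{sec:ub}

\begin{proposition}\label{pr:ub}
If $0<c<\tilde J(\xi)$, then $\xi$ has an open neighbourhood $U$ such that
\[
\limsup_{n\to\infty}\frac1n\log\bP(\tilde L_n\in U)\le-c.
\]
\end{proposition}

For $g\in C_b(E)$, define
\[
Hg(x)=\log\int e^{g(x,x+u)}\,\nu(\dd u),\qquad\hat g(x,y)=g(x,y)-Hg(x).
\]
Then $\int e^{\hat g(x,y)}\pi(x,\dd y)=1$ for all $x$, and $Hg\in C_c(\R^d)$ if $g\in C_c(E)$. Fix a countable set $\cG\subseteq C_c(E)$ that is dense for the uniform norm. A \emph{test} is a finite sequence $\bg=(g_1,\dots,g_k)$ in $\cG$. For each test, fix an integer $R$ such that all the $g_i(x,y)$, and hence all the $\hat g_i(x,y)$, vanish for $|x|>R$. Put
\[
S_\bg(\mu)=\sup\Big\{\sum_{i=1}^k\mu^{a_i}(\hat g_i)\colon a_1,\dots,a_k\in\Z^d,\ |a_i-a_{i'}|>2R\text{ for }i\ne i'\Big\}.
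\]
The proposition rests on one probabilistic and one deterministic lemma.

\begin{lemma}\label{lem:mart}
For every test $\bg=(g_1,\dots,g_k)$, every $c>0$ and every $n\ge1$,
\[
\bP(S_\bg(L_n)>c)\le(2R+1)^{dk}(n+1)^ke^{-cn}.
\]
\end{lemma}

\begin{lemma}\label{lem:detect}
Let $\mu_n$ be the pair empirical measures of deterministic paths in $G$ whose lengths tend to infinity. If $\tilde\mu_n\to\xi$ and $0<c<\tilde J(\xi)$, then $\limsup_nS_\bg(\mu_n)>c$ for some test $\bg$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:mart}]
For $1\le i\le k$, fix $t_i\in\{0,\dots,n\}$ and $b_i\in\Z^d$ with $|b_i|\le R$. Set $A_i=\lfloor X_{t_i}\rfloor+b_i$, with the integer part taken coordinatewise. For $0\le j<n$, let $i$ be the least index such that $t_i\le j$ and $|X_j-A_i|\le R$, and put
\[
W_j=\hat g_i(X_j-A_i,X_{j+1}-A_i).
\]
If there is no such index, put $W_j=0$. Both $i$ and $A_i$ are determined by $X_0,\dots,X_j$, and $\pi$ is shift-invariant. Hence $\bE[e^{W_j}\mid X_0,\dots,X_j]=1$. It follows that $\bE[\exp\sum_{j<n}W_j]=1$, and so
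\begin{equation}\label{eq:markov}
\bP\Big(\sum_{j<n}W_j>cn\Big)\le e^{-cn}.
\end{equation}

Now suppose that $S_\bg(L_n)>c$, as witnessed by $a_1,\dots,a_k$. Let $t_i$ be the first time $j<n$ at which $|X_j-a_i|\le R$, and let $b_i=a_i-\lfloor X_{t_i}\rfloor$. Then $|b_i|\le R$ and $A_i=a_i$. If there is no such time, take $t_i=n$ and $b_i=0$; the index $i$ then contributes neither to the $W_j$ nor to $L_n^{a_i}(\hat g_i)$. The closed balls of radius $R$ around the $a_i$ are disjoint, so for this choice
\[
\sum_{j<n}W_j=n\sum_{i=1}^kL_n^{a_i}(\hat g_i)>cn.
\]
Thus $\{S_\bg(L_n)>c\}$ is covered by the events in~\eqref{eq:markov}, of which there are $(2R+1)^{dk}(n+1)^k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:detect}]
Pass to a subsequence given by Proposition~\ref{pr:profiles}. Limits are unique by Proposition~\ref{pr:metric}, so~\eqref{eq:profiles} holds with $\xi=\{\tilde\alpha_i\}_{i\in I}$. Along a further subsequence, the first marginal of each $\mu_n^{a_{n,i}}$ converges vaguely to a sub-probability measure $\rho_i$ on $\R^d$. Then, for $g\in C_c(E)$,
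\[
\mu_n^{a_{n,i}}(\hat g)\longrightarrow\Psi_i(g):=\alpha_i(g)-\rho_i(Hg).
\]
We claim that
\begin{equation}\label{eq:claim}
\sup_{g\in\cG}\Psi_i(g)\ge J(\alpha_i)\qquad\text{for every }i\in I.
\end{equation}
Granting this, we can choose finitely many indices $i$ and functions $g_i\in\cG$ with $\sum_i\Psi_i(g_i)>c$. The corresponding points $a_{n,i}$ move apart, so they are eventually admissible in the definition of $S_\bg$, and the lemma follows.

To prove~\eqref{eq:claim}, fix $i$ and drop it from the notation. Take $(x,y)$ in the support of $\alpha$. Since $\mu_n^{a_n}$ is carried by $(G-a_n)^2$, there are points $x_n\in G-a_n$ tending to $x$. The measures $\mu_n^{a_n+x_n}$ are carried by the closed set $G\times G$, and hence so is their vague limit $\alpha^x$.

The two marginals of $\mu_n$ differ only through the endpoints of the path. So the second marginal of $\mu_n^{a_n}$ also tends vaguely to $\rho$, and therefore
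\begin{equation}\label{eq:marg}
\alpha_{(1)}\le\rho,\qquad\alpha_{(2)}\le\rho.
\end{equation}
The formula for $\Psi$ makes sense on $C_b(E)$ and is continuous under bounded pointwise convergence. Its suprema over $\cG$, $C_c(E)$ and $C_b(E)$ are thus equal. The constant function $g=-t$ gives $\Psi(g)=t(\|\rho\|-\|\alpha\|)$, so the supremum is infinite if $\|\rho\|>\|\alpha\|$. Otherwise~\eqref{eq:marg} forces $\alpha_{(1)}=\rho=\alpha_{(2)}$. In that case the inequality $\log u\le u-1$ gives
\[
\Psi(g)\ge\int g\,\dd\alpha-\int(e^g-1)\,\dd(\alpha_{(1)}\otimes\pi),
\]
and~\eqref{eq:claim} follows from~\eqref{eq:var}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:ub}]
Enumerate the tests as $\bg_1,\bg_2,\ldots$ There is an $N$ with the following property: if $\mu$ is the pair empirical measure of a path in $G$ of length at least $N$, and $\bD(\tilde\mu,\xi)<1/N$, then $S_{\bg_l}(\mu)>c$ for some $l\le N$. Indeed, a counterexample for each $N$ would give a sequence contradicting Lemma~\ref{lem:detect}. Let $U$ be the open ball of radius $1/N$ around $\xi$. For $n\ge N$,
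\[
\bP(\tilde L_n\in U)\le\sum_{l\le N}\bP(S_{\bg_l}(L_n)>c),
\]
and Lemma~\ref{lem:mart} bounds this sum by $e^{-cn}$ times a polynomial in $n$.
\end{proof}

\section{Lower semi-continuity and conclusion}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The space is compact and metric by Proposition~\ref{pr:profiles}, and the bound for open sets is Proposition~\ref{pr:lb}.

Let $0<c<\tilde J(\xi)$, and take $U$ from Proposition~\ref{pr:ub}. Applying Proposition~\ref{pr:lb} at any $\xi'\in U$ gives $\tilde J(\xi')\ge c$. As $\tilde J\ge0$, this proves lower semi-continuity.

Finally, let $F$ be closed and $0<c<\inf_F\tilde J$; if the infimum is zero there is nothing to prove. Being compact, $F$ is covered by finitely many of the neighbourhoods in Proposition~\ref{pr:ub}. Hence $\limsup_n\frac1n\log\bP(\tilde L_n\in F)\le-c$, and we let $c$ increase to $\inf_F\tilde J$.
\end{proof}

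\end{document}
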